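\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{parskip}
\usepackage{hyperref}

\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\X}{\mathcal{X}}
\newcommand{\intM}[1]{\int_{\Sigma}{#1}\,d\mu}
\newcommand{\intP}[1]{\int_{\Sigma^+}{#1}\,d\mu}
\newcommand{\sn}[1]{\|{#1}\|_{*}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arcosh}{arcosh}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}


\title{Finite-time singularities of the geometric polyharmonic heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the geometric polyharmonic heat flow
\[
    \partial_t f=(-1)^{p+1}\Delta^p H\,\nu
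\]
of closed surfaces in \(\R^3\) forms singularities in finite time, for every \(p\geq2\).
The singular solutions are embedded spheres whose mean curvature stays arbitrarily close to a constant.
They pinch off a catenoidal neck at a Type II rate.
Their initial data satisfy \(\|A^o\|_2^2<8\pi\), so at each of these orders the threshold for convergence to a round sphere is strictly smaller than for the Willmore flow.
We also construct global solutions which converge to two tangent spheres, with \(\log\|A\|_\infty\sim\sqrt{3\cdot2^p\,t}\).
Both phenomena persist in one-parameter families of symmetric initial data.
The main tool is an estimate for the dissipation of area which is uniform in the size of the neck, up to a single unstable mode.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Concentration-compactness reduces the regularity theory of a higher-order curvature flow to an alternative: either the solution continues, or a definite amount of curvature collects in arbitrarily small balls.
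Kuwert and Sch\"atzle \cite{KS1} proved this for the Willmore flow.
The method was applied to surface diffusion by Wheeler \cite{W1}, to a sixth-order flow by McCoy, Parkins and Wheeler \cite{MPW}, and to all even orders by McCoy, Parkins, G.~Wheeler and V.~Wheeler \cite{MPWW}.
These results do not decide whether curvature ever concentrates.
For surface diffusion of closed surfaces that question was settled only recently, by Wheeler \cite{W2}, using a conical self-similar profile constructed with interval arithmetic.
At higher order it is known that convexity and embeddedness can be lost \cite{Blatt}, and also that certain gradient flows never become singular \cite{Mant}.
To our knowledge, no singular closed surface was known for any of the flows of order six or more in \cite{MPW,MPWW}.

In this article we show that every one of these flows has finite-time singularities (Theorem \ref{T:finite}).
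We use a model which is common to all orders, the catenoid, and need no numerical input.
The difficulty is that a catenoidal neck of radius \(\rho\) is unstable on the time scale \(\rho^{2p+2}\).
It must therefore be controlled for infinitely many of its own time units, without a maximum principle and without small energy.

Let \(f:\Sigma\times[0,T)\to\R^3\) be a family of closed immersed surfaces \(\Sigma_t\), with outer unit normal \(\nu\), second fundamental form \(A\), and mean curvature \(H=\operatorname{tr}A\).
The geometric polyharmonic heat flow of order \(2p+2\) is
\begin{equation}
    \partial_tf=V\nu,\qquad V:=(-1)^{p+1}\Delta^pH.
    \label{GPHF}\tag{GPHF}
\end{equation}
It preserves the enclosed volume and decreases the area at the rate
\[
    D:=\intM{H(-\Delta)^pH}.
\]
By the standard local theory, smooth initial data have a unique maximal solution, which depends continuously on the data on compact time intervals.
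We always write \(T\) for the maximal time.
The main theorem of \cite{MPWW} states that there is \(\varepsilon_1(p)>0\) such that connected initial data with tracefree curvature \(\|A^o\|_2^2\leq\varepsilon_1(p)\) flow for all time and converge to a round sphere.

\subsection{Results for the flow near two tangent spheres}

From now on \(p\geq2\).
We call an immersed sphere, or a function on it, \emph{symmetric} if it is invariant under rotation about the \(z\)-axis and under reflection in the plane \(z=0\).
The flow preserves symmetry.
The upper half \(\Sigma^+\) of a symmetric sphere is generated by an arc of length \(\ell\), which starts on the \emph{waist}, a circle of radius \(\rho\) in the plane \(z=0\).
A \emph{\(\delta\)-dumbbell} is a smooth symmetric sphere which encloses volume \(8\pi/3\), whose normal at the waist points away from the axis, and for which
\[
    \rho<\delta,\qquad |H-2|<\delta,\qquad D<\delta,\qquad \ell<4 .
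\]
For small \(\delta\) such a surface is embedded, and is close to two unit spheres joined by a catenoidal neck.

On a dumbbell the linearised flow has one strongly unstable symmetric mode \(\varphi\), with growth rate \(\lambda\simeq\rho^{-2p-2}\); see Proposition \ref{P:mode}.
The component of the velocity along this mode is
\[
    a:=-\intM{H\varphi}.
\]
We measure functions in the scale-invariant norm
\[
    \sn{u}^2:=\intM{\big(|\nabla u|^2+|A|^2u^2\big)}.
\]
Our basic estimate says that only \(a\) can make the dissipation grow quickly, however small the neck is.

\begin{theorem}[Dissipation estimate]\label{T:diss}
There are positive constants \(\delta,c,C,C_0\), depending only on \(p\), such that every solution of \eqref{GPHF} consisting of \(\delta\)-dumbbells satisfies
\begin{align}
    \frac{d}{dt}D&\leq-c\sn{V}^2+C_0\lambda a^2+C\rho^2,\label{E:dD}\\
    \frac{d}{dt}a^2&\geq\lambda a^2-C\rho^2\sn{V}^2.\label{E:da}
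\end{align}
\end{theorem}

Fix \(K\geq2C_0\), and then fix \(\delta\) sufficiently small in terms of \(p\) and \(K\).
For a solution starting from a \(\delta\)-dumbbell, let \([0,T_\delta)\) be the maximal interval on which it consists of \(\delta\)-dumbbells.
We call the solution \emph{balanced} if
\[
    Ka^2\leq D\qquad\text{on }[0,T_\delta).
\]
Let \(\Omega^+\) be the part of the enclosed region in \(\{z>0\}\), and define the \emph{gap}
\[
    d:=\frac{3}{4\pi}\int_{\Omega^+}z\,dx-1 .
\]
Thus \(d<0\) exactly when the two balls with the same volumes and centroids as the two halves of the dumbbell overlap.

\begin{theorem}[Pinching theorem]\label{T:pinch}
For every \(M\geq1\) there is \(\eta_0=\eta_0(p,K,\delta,M)>0\) such that the following holds for every balanced solution with \(D(0)<\eta_0^2\).
\begin{enumerate}
\item[(a)] If \(\sqrt{D(0)}<-Md(0)\), then \(T_\delta=T\leq C(p)\log(2M)\), and \(\rho(t)=o(\sqrt{T-t})\) as \(t\nearrow T\).
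\item[(b)] If \(\sqrt{D(0)}<M\rho(0)\), then \(T_\delta=T=\infty\). As \(t\to\infty\) we have \(D(t)\to0\) and \(|\log\rho(t)|^2\sim3\cdot2^p\,t\).
\end{enumerate}
\end{theorem}

The mechanism in (a) is as follows.
While a balanced solution exists, each half rounds off exponentially fast, and its centroid hardly moves.
If \(d<0\), the two halves would eventually have to cross the plane of symmetry.
A catenoidal neck does not allow this, so the solution must cease to exist first.

Balanced solutions are found by shooting along a path of initial data on which \(a\) changes sign.
This gives our main result.

\begin{theorem}[Finite-time singularities at every order]\label{T:finite}
Let \(p\geq2\) and \(\delta>0\).
There is a smooth embedded symmetric sphere, enclosing volume \(8\pi/3\), with
\begin{equation}
    \intM{|A^o|^2}<8\pi,
    \label{E:8pi}
\end{equation}
whose solution of \eqref{GPHF} has \(T<\infty\). Moreover:
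\begin{enumerate}
\item[(i)] \(\Sigma_t\) is embedded and \(|H-2|<\delta\) for all \(t<T\).
\item[(ii)] As \(t\nearrow T\), we have \(\sqrt{T-t}\,\|A\|_\infty\to\infty\), and \(\rho(t)^{-1}\Sigma_t\) converges locally in \(C^2\) to the catenoid.
\item[(iii)] \(\Sigma_t\) converges, in Hausdorff distance and in \(C^2\) away from the origin, to a union \(\Sigma_T\) of two strictly convex \(C^2\) spheres tangent at the origin. The measures \(|A|^2d\mu_t\) converge to \(|A|^2d\mu_T\) plus an atom of mass \(8\pi\) at the origin.
\end{enumerate}
\end{theorem}

\begin{theorem}[Infinite-time singularities at every order]\label{T:infinite}
Let \(p\geq2\).
There is a smooth embedded symmetric sphere, enclosing volume \(8\pi/3\) and satisfying \eqref{E:8pi}, whose solution of \eqref{GPHF} exists and is embedded for all time.
It converges in Hausdorff distance to two tangent unit spheres, and
\[
    \lim_{t\to\infty}\frac{\log\|A\|_\infty}{\sqrt t}=\sqrt{3\cdot2^p}.
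\]
\end{theorem}

Both kinds of singularity have codimension at most one among symmetric spheres of the given volume, in the following sense.
We construct a path of such spheres with the property that every continuous path sufficiently close to it in \(C^\infty\) contains an initial surface with the stated behaviour.

\begin{remark}
For spheres, \eqref{E:8pi} is equivalent to \(\frac14\int H^2\,d\mu<8\pi\).
Under this condition the Willmore flow converges to a round sphere \cite{KS2}.
Theorem \ref{T:finite} shows that the best constant \(\varepsilon_1(p)\) is strictly less than \(8\pi\).
For \(p=1\), Wheeler \cite{W2} conjectures that \(\int|A^o|^2\,d\mu\) diverges near every embedded finite-time singularity.
By (iii), the analogous statement is false for every \(p\geq2\).
\end{remark}

\begin{remark}
We use \(p\geq2\) so that \(D\) controls the Lipschitz constant of \(H\), and we make no claim for \(p=1\).
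We do not determine the exact rate in Theorem \ref{T:finite}, or whether an open set of initial data becomes singular in finite time.
\end{remark}

Several ingredients have earlier counterparts.
Acerbi, Fusco, Julin and Morini \cite{AFJM} differentiate the dissipation to prove stability for surface diffusion near a fixed, strictly stable equilibrium.
The shooting argument is an instance of Wa\.zewski's principle \cite{Waz}.
The unstable mode of a catenoid of fixed size was handled by a one-parameter choice of data in the hyperbolic setting \cite{DKSW}.
The static picture of tangent balls with almost constant mean curvature is studied in general by Ciraolo and Maggi \cite{CM}.

\section{Preliminaries}\label{S:prelim}

Write \(L=-\Delta\), so that \(V=-L^pH\).
The Jacobi operator and the index form are
\[
    J=L-|A|^2,\qquad Q(u,v)=\intM{\big(\langle\nabla u,\nabla v\rangle-|A|^2uv\big)}.
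\]
Clearly \(|Q(u,v)|\leq\sn u\sn v\).
We abbreviate \(Q(u,u)\) to \(Q(u)\), and similarly for other bilinear forms.
Let \(\bar u\) be the mean of \(u\), and for \(k\in\mathbb Z\) put
\[
    [u]_k:=\|L^{k/2}(u-\bar u)\|_2 .
\]
By H\"older's inequality, \([u]_k\) is log-convex in \(k\); we refer to this as interpolation.
Note that \(D=[H]_p^2=[V]_{-p}^2\).

All functions below are symmetric, and all surfaces are \(\delta\)-dumbbells with \(\delta\) small in terms of \(p\).
The constants \(c,C>0\), and those implicit in \(O(\cdot)\) and \(\simeq\), depend only on \(p\).
Unless stated otherwise, \(o(1)\) tends to zero with \(\delta\), uniformly over all \(\delta\)-dumbbells.
The Appendix collects the Sobolev inequalities that we need.
Their proofs use only Lemma \ref{L:shape} below.

\subsection{On the profile curve.}
Parametrise the arc generating \(\Sigma^+\) by arclength, as \((r(s),z(s))\) with \(0\leq s\leq\ell\).
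Write \((r_s,z_s)=(\cos\theta,\sin\theta)\) and \(\nu=(\sin\theta,-\cos\theta)\).
Then \((r,z,\theta)=(\rho,0,\pi/2)\) at \(s=0\), and \(r\) vanishes only at \(s=\ell\).
Symmetric functions are functions of \(s\), and \(d\mu=2\pi r\,ds\) on \(\Sigma^+\).
The principal curvatures are \(\theta_s\) and \(r^{-1}\sin\theta\), so
\begin{equation}
    \theta_s=H-\frac{\sin\theta}{r},\qquad (r\sin\theta)_s=Hrr_s .
    \label{E:ode}
\end{equation}
Integrating the second equation over \([0,\ell]\) gives a form of the balancing formula of \cite{KKS}:
\begin{equation}
    \rho-\tfrac12\bar H\rho^2=-\frac1{2\pi}\intP{(H-\bar H)\cos\theta}.
    \label{E:balance}
\end{equation}

\begin{lemma}[Shape of a dumbbell]\label{L:shape}
A \(\delta\)-dumbbell is embedded and has the following properties.
\begin{enumerate}
\item[(i)] The profile begins with a graph over \(\rho\leq r\leq\frac12\), which we call the \emph{lower arc}. On it, with \(x=\rho/r\),
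\begin{equation}
    \sin\theta=x+q(1-x^2),\qquad \cos^2\theta=(1-x^2)\big((1-qx)^2-q^2\big),
    \label{E:lower}
\end{equation}
where \(q=q(r)\) satisfies \(\min H\leq2q/r\leq\max H\).
\item[(ii)] As \(\delta\to0\), we have \(\ell\to\pi\) and \((r,z)\to(\sin s,1-\cos s)\), uniformly, and in \(C^2\) on compact subsets of \((0,\pi)\). Moreover \(r\simeq\min\{\rho+s,\ell-s\}\).
\item[(iii)] We have \(1\leq|A|\leq C+C\rho(\rho+s)^{-2}\). In particular \(\|A\|_2\leq C\).
\item[(iv)] As \(\rho\to0\), the surface \(\rho^{-1}\Sigma\) converges locally in \(C^2\) to the catenoid \(r=\cosh z\), and \(\rho\|A\|_\infty\to\sqrt2\).
\end{enumerate}
\end{lemma}

\begin{proof}
Since \(\theta_s(0)<0\), the function \(r\) initially increases.
As long as \(\cos\theta>0\) we have
\[
    r\sin\theta=\rho+\int_\rho^rH\,r'\,dr' .
\]
This is the first formula in \eqref{E:lower}, and the second follows by factorising \(1-\sin^2\theta\).
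As \(q=(1+o(1))r\) and \(qx=O(\rho)\), the second formula shows that \(\cos\theta\) cannot vanish for \(\rho<r\leq\frac12\).
This proves (i).

On the lower arc \(\cos\theta\simeq\sqrt{1-x^2}\), so \(r-\rho\leq s\leq Cr\).
The principal curvatures there are \(\pm\rho r^{-2}+O(1)\).
Also \(s\to\arcsin r\) uniformly, and \(\theta\to\arcsin r\) locally uniformly for \(r>0\).
Continuous dependence for \eqref{E:ode}, starting from \(r=\frac12\), now gives the \(C^2\) convergence on compact subsets of \((0,\pi)\).
In particular \(\ell\geq3\).

Next integrate \eqref{E:ode} backwards from \(s=\ell\).
This gives \(\sin\theta=(1+o(1))r\) until \(r\) reaches \(\frac9{10}\).
Hence on \([\ell-1,\ell]\) we have \(r=(1+o(1))\sin(\ell-s)\), and both principal curvatures are \(1+o(1)\).
The two descriptions apply at \(s=\ell-1\in[2,3]\), where they give \(\sin(\ell-1)=\sin1+o(1)\).
Thus \(\ell\to\pi\).
Statements (ii) and (iii) follow, the lower bound in (iii) being a consequence of \(|A|^2\geq H^2/2\).
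We have also shown that \(z_s=\sin\theta>0\) on \([0,\ell)\), so the surface is embedded.
Finally, \(\rho^{-1}\Sigma\) has waist radius one and mean curvature \(O(\rho)\).
So (iv) follows from \eqref{E:ode} and the above expressions for the principal curvatures.
\end{proof}

The next lemma relates the gap to the height of the neck.

\begin{lemma}[Gap estimate]\label{L:gap}
On a \(\delta\)-dumbbell,
\[
    \rho+\|H-2\|_\infty+\big|d-\rho|\log\rho|\big|\leq C\sqrt D .
\]
In particular \(D>0\).
\end{lemma}

\begin{proof}
Put \(\eta=\rho+\|H-\bar H\|_\infty\) and \(R=2/\bar H\).
By \eqref{E:balance}, \eqref{E:A1} and \(p\geq2\), we have \(\eta\leq C[H]_2\leq C\sqrt D\).
On the lower arc \(q=r/R+O(\eta)\), and \eqref{E:lower} gives
\[
    \frac{dz}{dr}
    =\bigg(\frac{\rho}{\sqrt{r^2-\rho^2}}+q\sqrt{1-x^2}\bigg)\frac{1+O(\rho)}{\sqrt{1-q^2}}
    =\frac{\rho\,(1+O(r))}{\sqrt{r^2-\rho^2}}+\frac{r}{\sqrt{R^2-r^2}}+O(\eta).
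\]
Therefore, with \(z_0=R+\rho|\log\rho|\),
\begin{equation}
    z=z_0-\sqrt{R^2-r^2}+\rho\log r+O(\eta)\qquad\text{on the lower arc}.
    \label{E:height}
\end{equation}
The function \(F=r\sin\theta-r^2/R\) satisfies \(F_s=(H-\bar H)rr_s\) and \(F(\ell)=0\).
Beyond the lower arc we thus have \(|F|\leq C\eta r^2\), and both principal curvatures equal \(R^{-1}+O(\eta)\).
There \(r=R\sin\theta+O(\eta)\) and \((z+R\cos\theta)_s=O(\eta)\).
Evaluating at \(r=\frac12\) with \eqref{E:height} gives \(z=z_0-R\cos\theta+O(\eta)\).

Let \(\mathcal B\) be the ball of radius \(R\) centred at height \(z_0\) on the axis.
Beyond the lower arc, \(\partial\Omega^+\) lies within \(C\eta\) of the corresponding part of \(\partial\mathcal B\).
Over the disc \(r\leq\frac12\), including its flat part \(r\leq\rho\), the lower boundaries of \(\Omega^+\) and \(\mathcal B\) differ in height by \(O(\eta+\rho|\log r|)\).
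Hence the symmetric difference of \(\Omega^+\) and \(\mathcal B\) has volume \(O(\eta)\).
Comparing volumes gives \(R=1+O(\eta)\), and comparing centroids gives \(d+1=z_0+O(\eta)\).
\end{proof}

\section{The unstable mode of the neck}\label{S:mode}

Let \(\X\) be the space of symmetric \(W^{1,2}\) functions with mean zero.
On \(\X\) define
\[
    B(u,v):=\intM{u\,L^{-p}v},\qquad b(u):=\intP{zu}.
\]
The form \(B\) is the metric in which \eqref{GPHF} is the gradient flow of area.
The functional \(b\) detects the relative translation of the two halves.
To detect the negative direction of the catenoid we use the conformal coordinate \(\sigma=\int_0^sr^{-1}\,ds'\in[0,\infty)\), and set
\[
    W:=r^{-2}\sech^2\sigma,\qquad m(u):=\frac1{2\pi}\intP{Wu}=\int_0^\infty u\sech^2\sigma\,d\sigma .
\]
On the lower arc, \eqref{E:lower} gives \(d\sigma=(1+O(r))(r^2-\rho^2)^{-1/2}dr\).
Hence \(\sigma=\arcosh(r/\rho)+O(r)\) and \(\sech\sigma=\rho/r+O(\rho)\) there.
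Together with the proof of Lemma \ref{L:shape}, this shows that
\begin{equation}
    |A|^2\leq3W+C\ \text{ on }\Sigma,\qquad W\to0\ \text{ locally uniformly on }(0,\pi)\text{ as }\delta\to0.
    \label{E:W}
\end{equation}
The first two even eigenvalues of Legendre's equation are \(0\) and \(6\).
In the variable \(\tanh\sigma\) this says that
\begin{equation}
    6\intP{W\,(u-m(u))^2}\leq\intP{|\nabla u|^2}.
    \label{E:legendre}
\end{equation}
On the exact catenoid, this is the usual computation of the index through the Gauss map \cite{FC}.

\begin{lemma}[Uniform coercivity]\label{L:coercive}
There are constants \(c,\Lambda>0\) such that
\[
    Q(u)+\Lambda b(u)^2\geq c\sn u^2\qquad\text{for all }u\in\X\text{ with }m(u)=0 .
\]
\end{lemma}

\begin{proof}
Otherwise there are \(\delta_i\)-dumbbells with \(\delta_i\to0\), and functions \(u_i\in\X\) on them, such that
\[
    m(u_i)=0,\qquad \sn{u_i}=1,\qquad Q(u_i)+i\,b(u_i)^2\leq1/i .
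\]
Let \(u\in W^{1,2}(\Sp)\) be a subsequential limit, as in Lemma \ref{L:compact}.
Since \(\bar u_i=0\) and \(b(u_i)\to0\), the function \(u\) is orthogonal to \(1\) and \(\cos s\).
Hence \(\int_{\Sp}|\nabla u|^2\geq6\int_{\Sp}u^2\).
After passing to a further subsequence,
\[
    G:=\lim_{i\to\infty}\intP{|\nabla u_i|^2}-\int_{\Sp}|\nabla u|^2
\]
exists and is nonnegative.
Apply \eqref{E:legendre} to \(u_i-v\), where \(v\in C_c^\infty(0,\pi)\) is fixed.
By \eqref{E:W}, both \(m(v)\) and \(\int Wv^2\,d\mu\) tend to zero, so
\[
    6\limsup_{i\to\infty}\intP{Wu_i^2}\leq G+\int_{\Sp}|\nabla(u-v)|^2 .
\]
The last term can be made arbitrarily small, because the poles have zero capacity.
The functions \((|A|^2-3W)_+\) are uniformly bounded and converge to \(2\) locally uniformly on \((0,\pi)\).
It follows that
\begin{equation}
    \limsup_{i\to\infty}\intP{|A|^2u_i^2}\leq\frac G2+2\int_{\Sp}u^2 .
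    \label{E:potential}
\end{equation}
Consequently \(0\geq\limsup\frac12Q(u_i)\geq\frac12G+4\int_{\Sp}u^2\), so that \(G=0\) and \(u=0\).
But then \eqref{E:potential} gives \(\sn{u_i}\to0\), a contradiction.
\end{proof}

On the catenoid, \(\int|A|^2\,d\mu=8\pi\), while logarithmic cut-off functions have arbitrarily small Dirichlet energy.
We may therefore fix a smooth, symmetric, compactly supported function \(\zeta_0(s)\) on the catenoid with negative index form.
On a dumbbell, Lemma \ref{L:shape}(iv) shows that \(\zeta=\zeta_0(s/\rho)\) satisfies
\begin{equation}
    Q(\zeta)\leq-c,\qquad \sn\zeta\leq C,\qquad \|\zeta\|_2\leq C\rho .
    \label{E:zeta}
\end{equation}
Define
\[
    -\lambda:=\min\{Q(u):u\in\X,\ B(u)=1\}.
\]
On each smooth surface the direct method gives a minimiser \(\varphi\).
It is smooth, and
\begin{equation}
    Q(\varphi,u)+\lambda B(\varphi,u)=0\qquad\text{for all }u\in\X .
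    \label{E:eigen}
\end{equation}
We shall use the norm \(N(u):=[u]_{-p}+\rho^{p+1}\sn u\) on \(\X\).

\begin{proposition}[The unstable mode]\label{P:mode}
We have \(\lambda\simeq\sn\varphi^2\simeq\rho^{-2p-2}\), \(m(\varphi)\neq0\), and
\begin{equation}
    \|\varphi\|_2+\rho\|\varphi\|_\infty+\rho^2\|\nabla\varphi\|_\infty\leq C\rho^{-p}.
    \label{E:phibounds}
\end{equation}
Every \(u\in\X\) satisfies
\begin{equation}
    Q(u)\geq c\sn u^2-C\lambda B(u,\varphi)^2-Cb(u)^2 .
    \label{E:coercive}
\end{equation}
If in addition \(B(u,\varphi)=0\), then
\begin{equation}
    Q(u)+\lambda B(u)\geq c\lambda N(u)^2 .
    \label{E:specgap}
\end{equation}
\end{proposition}

\begin{proof}
We first bound \(\lambda\) from below.
Let \(\kappa>0\) be a small constant, put \(\tau=\rho/\kappa\), and let \(P\) be the spectral projection of \(L\) onto \([0,\tau^{-2}]\).
We may assume that \(\delta<\kappa\).
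By \eqref{E:A2} and \eqref{E:zeta},
\[
    \|\nabla P\zeta\|_2+\|P\zeta\|_\infty\leq C\tau^{-1}\|\zeta\|_2\leq C\kappa .
\]
Since \(\|A\|_2\leq C\), we get \(\sn{P\zeta}\leq C\kappa\).
Fix \(\kappa\) so small that \(\psi=\zeta-P\zeta\in\X\) has \(Q(\psi)\leq-c/2\).
As \([\psi]_{-p}\leq\tau^p\|\zeta\|_2\leq C\rho^{p+1}\), it follows that \(\lambda\geq c\rho^{-2p-2}\).

Next take \(u=L\varphi\) in \eqref{E:eigen}. This gives
\[
    [\varphi]_2^2+\lambda[\varphi]_{1-p}^2=\intM{|A|^2\varphi\,L\varphi},
\]
and hence \([\varphi]_2\leq C\rho^{-2}[\varphi]_0\).
By interpolation, \([\varphi]_0^{p+2}\leq[\varphi]_{-p}^2[\varphi]_2^p=[\varphi]_2^p\).
Therefore \([\varphi]_0\leq C\rho^{-p}\) and \([\varphi]_2\leq C\rho^{-p-2}\).
Now \eqref{E:phibounds} follows from \eqref{E:A1} and from \eqref{E:A2} with \(\tau=\rho\).
Since \(Q(\varphi)<0\), we also have
\[
    \lambda\leq\sn\varphi^2\leq2\intM{|A|^2\varphi^2}\leq C\rho^{-2p-2}.
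\]

Put \(\tilde Q(u,v)=Q(u,v)+\Lambda b(u)b(v)\).
We have \(b(\varphi)^2\leq C\|\varphi\|_2^2\leq C\rho^2\lambda\), so \(\tilde Q(\varphi)\leq-\lambda/2\).
By Lemma \ref{L:coercive}, \(m(\varphi)\neq0\).
Any \(u\in\X\) can thus be written as \(u=w+\alpha\varphi\) with \(m(w)=0\), and
\begin{align*}
    \tilde Q(u)&=\tilde Q(w)-\alpha^2\tilde Q(\varphi)+2\alpha\tilde Q(u,\varphi)\\
    &\geq c\sn w^2+\tfrac14\lambda\alpha^2-4\lambda^{-1}\tilde Q(u,\varphi)^2 .
\end{align*}
The first two terms on the right control \(\sn u^2\).
By \eqref{E:eigen}, \(\tilde Q(u,\varphi)=-\lambda B(u,\varphi)+\Lambda b(u)b(\varphi)\).
This proves \eqref{E:coercive}.

Finally, interpolation gives \(b(u)^2\leq C\|u\|_2^2\leq\kappa'\sn u^2+C_{\kappa'}B(u)\) for every \(\kappa'>0\).
If \(B(u,\varphi)=0\), then \eqref{E:coercive} yields \(Q(u)\geq c\sn u^2-CB(u)\).
Since \(\lambda\simeq\rho^{-2p-2}\) is large, \eqref{E:specgap} follows.
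\end{proof}

By \eqref{E:specgap} the eigenvalue \(-\lambda\) is simple and isolated.
We fix the sign of \(\varphi\) by requiring \(m(\varphi)>0\).
By the implicit function theorem, \(\lambda\), \(\varphi\) and
\[
    a=-\intM{H\varphi}=B(V,\varphi)
\]
then depend continuously on the surface, and smoothly on time along the flow.

\section{Evolution equations and proof of the dissipation estimate}\label{S:evol}

A dot denotes a time derivative.
Under \(\partial_tf=V\nu\) we have the standard formulae
\[
    \dot g=2VA,\qquad \partial_t\,d\mu=HV\,d\mu,\qquad \dot H=JV,\qquad
    \partial_t|A|^2=-2\langle A,\nabla^2V\rangle-2V\operatorname{tr}A^3 .
\]
Throughout this section the solution consists of \(\delta\)-dumbbells.

\begin{lemma}[Variation of the Laplacian]\label{L:Ldot}
If \(u,v\) are smooth and \(\bar v=0\), then
\[
    \Big|\intM{v\,\dot Lu}\Big|\leq C\|V\|_2\,[u]_2\,[v]_2 .
\]
\end{lemma}

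\begin{proof}
Differentiating \(\int vLu\,d\mu=\int\langle\nabla u,\nabla v\rangle\,d\mu\), with \(u\) and \(v\) fixed, gives
\[
    \intM{v\,\dot Lu}=-2\intM{VA^o(\nabla u,\nabla v)}-\intM{HV\,v\,Lu}.
\]
Now use \(\|A\|_2\leq C\), \(|H|\leq3\) and \eqref{E:A1}.
\end{proof}

\begin{lemma}[Motion of the centroid]\label{L:drift}
We have
\[
    \dot d=\frac3{4\pi}\,b(V)=-3\cdot2^{p-1}\rho+o(1)\sn V .
\]
\end{lemma}

\begin{proof}
The first equality holds because \(z\) vanishes on the flat face of \(\Omega^+\).
The second is a statement about a single surface.
It suffices to verify it along a subsequence of an arbitrary sequence of dumbbells with \(\delta\to0\).
Since \(D>0\), we have \(V\neq0\).
By \eqref{E:A1} and \(\|A\|_2\leq C\), the functions
\[
    \sn V^{-1}L^j(H-\bar H),\qquad 0\leq j\leq p,
\]
are bounded in \(\sn\cdot\).
By Lemma \ref{L:compact} they have subsequential limits \(h_j\) on \(\Sp\), of mean zero, with \(Lh_j=h_{j+1}\) for \(j<p\).
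As \(L\cos s=2\cos s\) on \(\Sp\),
\[
    \frac{b(V)}{\sn V}\longrightarrow-\int_{\Sp}(1-\cos s)\,h_p=2^p\int_{\Sp}h_0\cos s .
\]
On the other hand, \eqref{E:balance} gives
\[
    \frac{\rho}{\sn V}\longrightarrow-\frac1{2\pi}\int_{\Sp}h_0\cos s .
\]
Comparing the two limits proves the lemma.
\end{proof}

\begin{lemma}[Evolution of the unstable component]\label{L:adot}
We have
\[
    |\dot a-\lambda a|\leq C\rho^{-p}\sn V .
\]
\end{lemma}

\begin{proof}
Put \(\xi=\dot\varphi+HV\varphi\).
Differentiating \(\int\varphi\,d\mu=0\) shows that \(\xi\in\X\).
By \eqref{E:eigen},
\[
    \dot a=-Q(V,\varphi)-\intM{H\xi}=\lambda a-\intM{H\xi}.
\]
Since \(|\int H\xi\,d\mu|\leq\sqrt D\,[\xi]_{-p}\), it is enough to prove that
\begin{equation}
    [\xi]_{-p}\leq C\rho^{-p}\sn V .
    \label{E:xi}
\end{equation}

Fix a time.
Extend each smooth \(u\in\X\) to nearby times by keeping the measure \(u\,d\mu\) constant.
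The extension has mean zero and time derivative \(-HVu\).
Let \(Q'(\varphi,u)\) and \(B'(\varphi,u)\) be the time derivatives of \(Q\) and \(B\) when both arguments are extended in this way.
Differentiating \eqref{E:eigen} and \(B(\varphi)=1\) gives
\begin{gather}
    Q(\xi,u)+\lambda B(\xi,u)+\dot\lambda B(\varphi,u)=-Q'(\varphi,u)-\lambda B'(\varphi,u),\label{E:diffeigen}\\
    2B(\xi,\varphi)=-B'(\varphi,\varphi).\label{E:diffnorm}
\end{gather}

We first estimate \(Q'\).
By the variation formulae,
\begin{align*}
    Q'(\varphi,u)={}&-2\intM{VA^o(\nabla\varphi,\nabla u)}-Q(HV\varphi,u)-Q(\varphi,HVu)\\
    &+\intM{\big(2\langle A,\nabla^2V\rangle+2V\operatorname{tr}A^3-HV|A|^2\big)\varphi u}.
\end{align*}
Integrate the Hessian term by parts once, using \(\operatorname{div}A=\nabla H\).
We have \(|A|\geq1\), and \(|H|+|\nabla H|\leq C\) by \eqref{E:A1}.
Hence each resulting integrand is bounded by
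\[
    C\big(|\nabla\varphi|+|A||\varphi|\big)\big(|\nabla V|+|A||V|\big)\big(|\nabla u|+|A||u|\big).
\]
The first bracket is at most \(C\rho^{-p-2}\), by \eqref{E:phibounds}. Thus
\begin{equation}
    |Q'(\varphi,u)|\leq C\rho^{-p-2}\sn V\sn u\leq C\lambda\rho^{-1}\sn V\,N(u).
    \label{E:Qprime}
\end{equation}

To estimate \(B'\), put \(\varphi_j=L^{-j}\varphi\) and \(u_j=L^{-j}u\), computed from the extensions and normalised to have mean zero.
Then \(B'(\varphi,u)=\int\dot\varphi_p\,u\,d\mu\).
Differentiating \(L\varphi_j=\varphi_{j-1}\) gives, for \(1\leq j\leq p\),
\[
    \intM{\dot\varphi_j\,u_{p-j}}=\intM{\dot\varphi_{j-1}\,u_{p-j+1}}-\intM{u_{p-j+1}\,\dot L\varphi_j}.
\]
Summing over \(j\), we find
\[
    B'(\varphi,u)=-\intM{HV\varphi\,u_p}-\sum_{j=1}^p\intM{u_{p-j+1}\,\dot L\varphi_j}.
\]
By \eqref{E:A1} and Lemma \ref{L:Ldot},
\[
    |B'(\varphi,u)|\leq C\|V\|_2\sum_{j=1}^p[\varphi]_{2-2j}\,[u]_{2j-2p}.
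\]
For \(-2p\leq k\leq1\) we have \([u]_k\leq C\rho^{-(k+p)_+}N(u)\).
This follows by interpolation if \(k\geq-p\), and from \eqref{E:A1} otherwise.
In the \(j\)-th term the two values of \(k+p\) are \(p+2-2j\) and \(2j-p\).
Each is at most \(p\) and their sum is \(2\), so the sum of their positive parts is at most \(p\).
Since \(N(\varphi)\leq C\), we conclude that
\begin{equation}
    |B'(\varphi,u)|\leq C\rho^{-p}\sn V\,N(u).
    \label{E:Bprime}
\end{equation}

Now take \(u=\xi-B(\xi,\varphi)\varphi\) in \eqref{E:diffeigen}.
Then \(B(u,\varphi)=Q(u,\varphi)=0\), so the left-hand side equals \(Q(u)+\lambda B(u)\).
From \eqref{E:specgap}, \eqref{E:Qprime} and \eqref{E:Bprime} we get \(N(u)\leq C\rho^{-p}\sn V\).
The same bound holds for \(|B(\xi,\varphi)|\), by \eqref{E:diffnorm} and \eqref{E:Bprime}.
This proves \eqref{E:xi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:diss}]
Since \(\rho^{-p}\leq C\rho\sqrt\lambda\), inequality \eqref{E:da} follows from Lemma \ref{L:adot} and Young's inequality.

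For \eqref{E:dD}, fix a time \(t_0\) and put \(h=H-\bar H(t_0)\).
Then \(D=\int hL^ph\,d\mu\) at all times, and \(\dot h=JV\).
Hence, at time \(t_0\),
\[
    \dot D=-2Q(V)+\sum_{j=0}^{p-1}\intM{(L^{p-1-j}h)\,\dot L(L^jh)}-\intM{hHV^2}.
\]
By Lemma \ref{L:Ldot}, interpolation and \eqref{E:A1}, the \(j\)-th term of the sum is bounded by
\[
    C\|V\|_2[H]_{2j+2}[H]_{2p-2j}\leq C\|V\|_2[H]_2[H]_{2p}\leq C\sqrt D\,\|V\|_2^2 .
\]
The last integral obeys the same bound.
Thus \(\dot D\leq-2Q(V)+o(1)\sn V^2\).
Now apply \eqref{E:coercive} to \(V\).
We have \(B(V,\varphi)=a\), and \(b(V)^2\leq C\rho^2+o(1)\sn V^2\) by Lemma \ref{L:drift}.
This gives \eqref{E:dD} for small \(\delta\).
\end{proof}

\section{Proof of the Pinching Theorem}\label{S:pinch}

Let \(K\geq2C_0\), and define
\[
    \Phi:=D-Ka^2,\qquad \Psi:=D-\tfrac12Ka^2 .
\]
If \(\delta\) is small in terms of \(K\), then Theorem \ref{T:diss} and Lemma \ref{L:gap} give, on \([0,T_\delta)\),
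\begin{equation}
    \dot\Phi\leq-\tfrac12K\lambda a^2+CD,\qquad
    \dot\Psi\leq-c\sn V^2+C\rho^2 ,
    \label{E:lyap}
\end{equation}
with constants independent of \(K\).
The first inequality produces balanced solutions, and the second controls them.

\begin{lemma}[Shooting]\label{L:shoot}
Consider a continuous path of \(\delta\)-dumbbells.
Suppose that \(\Phi<0\) at both endpoints, and that \(a\) has opposite signs there.
Then some surface on the path generates a balanced solution.
\end{lemma}

\begin{proof}
At any time \(t<T_\delta\) with \(\Phi=0\), \eqref{E:lyap} gives \(\dot\Phi\leq-(\lambda/2-C)D<0\).
So once \(\Phi\) is negative it stays negative up to \(T_\delta\), and \(a\) can no longer change sign.
Let \(I_\pm\) be the set of parameters for which \(\Phi<0\) and \(\pm a>0\) at some time \(t<T_\delta\).
These two sets are disjoint, and each contains an endpoint.
They are open, by continuous dependence on the initial data.
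Since the parameter interval is connected, some parameter lies in neither set.
\end{proof}

We also need the following continuation criterion:
\begin{equation}
    \text{if }T_\delta=T<\infty,\text{ then }\inf_{[0,T)}\rho=0 .
    \label{E:continuation}
\end{equation}
Indeed, suppose that \(\rho\) is bounded below.
Then \(|A|\) is bounded, by Lemma \ref{L:shape}.
As \(\int H^2\,d\mu\) is bounded, Simon's area bound \cite{Simon} shows that the area in any ball of radius \(R\) is at most \(CR^2\).
The Lifespan Theorem of \cite{MPWW} states that a closed surface with \(\int_{f^{-1}(B_R(x))}|A|^2\,d\mu\leq\varepsilon_{\rm life}(p)\) for all \(x\in\R^3\) flows for a time at least \(cR^{2p+2}\).
It applies with one fixed \(R\) to every \(\Sigma_t\), which contradicts the maximality of \(T\).

\begin{proof}[Proof of Theorem \ref{T:pinch}]
For a balanced solution we have, on \([0,T_\delta)\),
\begin{equation}
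    \tfrac12D\leq\Psi\leq D\leq C\sn V^2 .
    \label{E:equiv}
\end{equation}

\emph{Proof of (a).}
Put \(\eta=\sqrt{D(0)}\).
In this part \(o(1)\) refers to \(\eta\to0\).
Let \([0,t_1)\subset[0,T_\delta)\) be the maximal interval on which \(d<0\) and \(D<3\eta^2\).
By Lemma \ref{L:gap}, on this interval the surfaces are \(C\eta\)-dumbbells, and
\[
    \rho|\log\rho|\leq d+C\sqrt D\leq C\sn V .
\]
Hence \(\rho=o(1)\sn V\).
Now \eqref{E:lyap}, \eqref{E:equiv} and Lemma \ref{L:drift} give
\[
    \dot\Psi\leq-c\sn V^2\leq-c\sqrt\Psi\,\sn V\leq-c\Psi,\qquad |\dot d|=o(1)\sn V .
\]
Integrating the three bounds for \(\dot\Psi\), we obtain
\begin{equation}
    \int_0^{t_1}\sn V^2\,dt\leq C\eta^2,\qquad
    \int_0^{t_1}\sn V\,dt\leq C\eta,\qquad
    D(t)\leq2\eta^2e^{-ct}.
    \label{E:decay}
\end{equation}
In particular, if \(\eta_0\) is small in terms of \(M\), then
\begin{equation}
    d(t)\leq-\frac\eta M+o(1)\eta\leq-\frac{\eta}{2M}\qquad\text{on }[0,t_1).
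    \label{E:overlap}
\end{equation}
Lemma \ref{L:shape} also gives \(\ell\leq\frac72\).
Thus, for small \(\eta_0\), all the inequalities defining \(t_1\) and \(T_\delta\) hold with a fixed margin.
It follows that \(t_1=T_\delta=T\).

Lemma \ref{L:gap} gives \(-d\leq C\sqrt D\).
Combining this with \eqref{E:decay} and \eqref{E:overlap}, we find
\[
    \frac\eta{2M}\leq C\eta e^{-ct/2}\qquad\text{for all }t<T .
\]
Therefore \(T\leq C\log(2M)\).

The waist moves with velocity \(\dot\rho=V|_{s=0}\).
By \eqref{E:A3} and \eqref{E:decay}, \(\dot\rho\in L^2(0,T)\).
So \(\rho\) has a limit at time \(T\), and by \eqref{E:continuation} the limit is zero.
Hence
\[
    \rho(t)\leq\sqrt{T-t}\,\Big(\int_t^T\dot\rho^2\,dt'\Big)^{1/2},
\]
and the last factor tends to zero as \(t\nearrow T\).

\emph{Proof of (b).}
Lemma \ref{L:gap} gives \(d(0)=\rho(0)|\log\rho(0)|+O(M\rho(0))\).
So \(d(0)\) is small and positive if \(\eta_0\) is small.
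While \(0<d<1\), define
\[
    y:=|\log d|,\qquad \hat\rho:=\frac dy,\qquad Z:=\frac\Psi{\hat\rho^2},\qquad Y:=\frac{\sn V}{\hat\rho}.
\]
For small \(\eta_0\), the number \(y(0)\) is large and \(Z(0)\leq2M^2\).
Let \(M_1>2M^2\) be a constant, to be chosen in terms of \(p\) and \(M\).
Let \([0,t_1)\subset[0,T_\delta)\) be the maximal interval on which
\[
    d>0,\qquad y>\tfrac12y(0),\qquad Z<M_1 .
\]
In this part \(o(1)\) denotes a quantity bounded by a function of \(y(t)\) and \(M_1\) which tends to zero as \(y(t)\to\infty\).

On \([0,t_1)\) we have \(D\leq2M_1\hat\rho^2\).
Lemma \ref{L:gap} therefore gives \(\rho|\log\rho|=(1+o(1))d\), that is, \(\rho=(1+o(1))\hat\rho\).
It also shows that the surfaces are \(o(1)\)-dumbbells.
By Lemma \ref{L:drift},
\begin{equation}
    \frac d{dt}y^2=-\frac{2\dot d}{\hat\rho}=3\cdot2^p+o(1)(1+Y).
    \label{E:y}
\end{equation}
In particular \(|\frac d{dt}\log\hat\rho|\leq2|\dot y|\leq C(1+Y)/y\).
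If \(y(0)\) is large in terms of \(M_1\), then \eqref{E:lyap} yields
\begin{equation}
    \dot Z\leq-cY^2+C+\frac{CM_1}{y}(1+Y)\leq-\frac c2Y^2+2C .
    \label{E:Z}
\end{equation}
By \eqref{E:equiv}, \(Z\leq CY^2\).
Hence \(Z\leq\max\{2M^2,C'\}\) for a constant \(C'=C'(p)\), and we choose \(M_1=2M^2+C'+1\).
Integrating \eqref{E:Z} gives
\begin{equation}
    \int_0^t(1+Y)\,dt'\leq2\int_0^t(1+Y^2)\,dt'\leq C(M^2+t).
    \label{E:Yint}
\end{equation}
For small \(\eta_0\), it follows from \eqref{E:y} and \eqref{E:Yint} that
\[
    \big|y(t)^2-y(0)^2-3\cdot2^p\,t\big|\leq1+t\qquad\text{on }[0,t_1).
\]
Thus \(y\geq\frac34y(0)\), and \(d\) and \(\rho\) are bounded below on bounded time intervals.
As in (a), none of the inequalities defining \(t_1\) and \(T_\delta\) can fail, so \(t_1=T_\delta=T\).
By \eqref{E:continuation}, \(T=\infty\).

We now have \(y\to\infty\) as \(t\to\infty\).
Hence \(D\to0\), and the factor \(o(1)\) in \eqref{E:y} tends to zero.
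Using \eqref{E:Yint} once more gives \(y^2\sim3\cdot2^p\,t\).
Since \(|\log\rho|\sim y\), the proof is complete.
\end{proof}

\section{Construction of the Initial Data and Proof of the Main Theorems}\label{S:data}

We join two nearly round spheres by the neck of a Delaunay unduloid.
Pieces of Delaunay surfaces were used in a related way by Scharrer \cite{Sch}, to construct tori with Willmore energy below \(8\pi\).

\begin{proposition}[Paths of initial data]\label{P:data}
There is a constant \(C_2=C_2(p)\geq1\) with the following property.
Let \(\rho_0>0\) be sufficiently small, and let \(\eta=\rho_0\) or \(\eta=\rho_0^{2/3}\).
Then there is a continuous path of \(C_2\eta\)-dumbbells along which
\[
    \rho>\tfrac12\rho_0,\qquad D<C_2\eta^2,\qquad \intM{|A^o|^2}<8\pi .
\]
At one endpoint \(a>\eta\), and at the other \(a<-\eta\).
If \(\eta=\rho_0^{2/3}\), then also \(d<-\eta/2\) along the whole path.
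\end{proposition}

\begin{proof}
\emph{Construction.}
The unduloid with \(H=2\) and waist radius \(\rho_0\) is given, for \(\rho_0\leq r\leq\frac12\), by
\[
    r\sin\theta=F+r^2,\qquad F:=\rho_0(1-\rho_0).
\]
On \(\frac14\leq r\leq\frac12\) it differs by \(O(\rho_0)\), in every \(C^k\) norm, from the lower cap of a unit sphere \(S\) centred on the axis at height \(1+O(\rho_0|\log\rho_0|)\).
Interpolate between the two graphs on this interval with a fixed cut-off function, and continue along \(S\).

Fix a smooth rotationally invariant function \(w\geq0\) on the unit sphere, with mean one, supported near the equator and even with respect to it.
Displace \(S\) in the normal direction by \(\eta w\), and reflect the resulting surface in the plane \(z=0\).
Next displace the neck in the normal direction by
\[
    \beta\rho_0^{p+1}\zeta,\qquad \zeta:=\zeta_0(s/\rho_0),\qquad |\beta|\leq C_1\eta ,
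\]
where \(C_1\) will be chosen below.
Finally dilate, by a factor \(1+O(\eta)\), so that the enclosed volume is \(8\pi/3\).
The parameter of the path is \(\beta\).
We carry \(\zeta\) along as a function on the final surface, where it still satisfies \eqref{E:zeta}.
Until \(C_1\) is fixed, the constants below are independent of \(C_1\), provided that \(\rho_0\) is small in terms of \(C_1\).

\emph{The dissipation.}
The mean curvature is the sum of a constant \(2+O(\eta)\) and two functions \(H_1,H_2\).
The function \(H_1\) comes from the interpolation and from \(w\).
It is supported in a region of uniformly smooth geometry and is \(O(\eta)\) in \(C^p\), so \([H_1]_p\leq C\eta\).
The function \(H_2\) comes from the displacement of the neck.
After magnification by \(\rho_0^{-1}\), this displacement is \(\beta\rho_0^p\zeta_0\), on a surface which converges smoothly to the catenoid on the support of \(\zeta_0\).
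Taylor expansion of the mean curvature, followed by rescaling, gives
\[
    H_2=\beta\rho_0^{p+1}\big(J\zeta+O(\eta\rho_0^{-2})\big),\qquad
    \|H_2\|_\infty+[H_2]_p\leq C|\beta| .
\]
The support of \(H_2\) has area \(O(\rho_0^2)\).
Thus \(D\leq C(\eta^2+\beta^2)\), and the surfaces are \(\delta\)-dumbbells with \(\delta=C(\eta+|\beta|)\).

\emph{The unstable component.}
We have \(|\int H_1\varphi\,d\mu|\leq[H_1]_p[\varphi]_{-p}\leq C\eta\).
By \eqref{E:phibounds}, the error term in \(H_2\) contributes \(O(|\beta|\eta)\) to \(a\).
Therefore
\[
    a=-\beta\rho_0^{p+1}Q(\zeta,\varphi)+O(\eta).
\]
Apply \eqref{E:coercive} to \(u=\zeta-\bar\zeta\).
Both \(\sn{\bar\zeta}\) and \(b(u)\) are \(O(\rho_0)\), and \(\lambda B(u,\varphi)^2=\lambda^{-1}Q(u,\varphi)^2\).
So \eqref{E:zeta} implies
\[
    |Q(\zeta,\varphi)|\geq c\sqrt\lambda\geq c\rho_0^{-p-1}.
\]
By continuity, the sign of \(Q(\zeta,\varphi)\) does not depend on \(\beta\).
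We can therefore fix \(C_1=C_1(p)\) so large that \(|a|>\eta\) at \(\beta=\pm C_1\eta\), with opposite signs.
This also determines \(C_2\).

\emph{The tracefree curvature.}
On the unduloid,
\[
    |A^o|^2=\frac{2F^2}{r^4},\qquad r^2\cos^2\theta=(r^2-\rho_0^2)\big((1-\rho_0)^2-r^2\big).
\]
We have \(((1-\rho_0)^2-r^2)^{-1/2}=(1-\rho_0)^{-1}+O(r^2)\) and \(\int_{\rho_0}^\infty r^{-2}(r^2-\rho_0^2)^{-1/2}\,dr=\rho_0^{-2}\).
Hence the part \(r\leq\frac14\) of the neck, counting both halves, contributes
\[
    8\pi F^2\int_{\rho_0}^{1/4}\frac{dr}{r^2\sqrt{r^2-\rho_0^2}\sqrt{(1-\rho_0)^2-r^2}}
    =8\pi(1-\rho_0)+O(\rho_0^2|\log\rho_0|).
\]
On the rest of the surface \(|A^o|=O(\eta)\).
The displacement of the neck changes the integral by \(O(|\beta|\rho_0^p)\), and the dilation does not change it.
Since \(\eta\leq\rho_0^{2/3}\),
\[
    \intM{|A^o|^2}=8\pi-8\pi\rho_0+O(\rho_0^{4/3})<8\pi .
\]

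\emph{The gap.}
Let \(\eta=\rho_0^{2/3}\), so that \(\rho_0|\log\rho_0|=o(\eta)\) as \(\rho_0\to0\).
Before the dilation, the upper half encloses volume \(\frac{4\pi}3(1+3\eta)+o(\eta)\).
Its centroid has height \(1+o(\eta)\), because \(w\) is even.
The dilation factor is therefore \(1-\eta+o(\eta)\), and \(d=-\eta+o(\eta)\).
\end{proof}

Now fix
\[
    K=2C_0+C_2,\qquad M=2\sqrt{C_2}.
\]
Then choose \(\delta\) as in Section \ref{S:pinch}, and no larger than the number prescribed in Theorem \ref{T:finite}.
Take \(\eta_0\) from Theorem \ref{T:pinch}, and finally take \(\rho_0\) so small that \(C_2\eta<\min\{\delta,\eta_0\}\).
The paths of Proposition \ref{P:data} have \(\Phi<0\) at their endpoints, so Lemma \ref{L:shoot} applies to them.
Every surface on the path satisfies hypothesis (a) of Theorem \ref{T:pinch} if \(\eta=\rho_0^{2/3}\), and hypothesis (b) if \(\eta=\rho_0\).
All of these conditions, and \eqref{E:8pi}, are strict inequalities between continuous functions of the surface.
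They therefore hold on all nearby paths as well, which gives the persistence claimed in the Introduction.

\begin{proof}[Proof of Theorem \ref{T:finite}]
Take \(\eta=\rho_0^{2/3}\), and consider a balanced solution starting on the path.
By Theorem \ref{T:pinch}(a), it has \(T<\infty\), consists of \(\delta\)-dumbbells, and satisfies \(\rho=o(\sqrt{T-t})\).
Statements (i) and (ii) follow from Lemma \ref{L:shape}.

By \eqref{E:A1}, \(H\) is uniformly Lipschitz in \(s\).
Hence every sequence of times increasing to \(T\) has a subsequence along which \(H\) and the profile curves converge uniformly.
By \eqref{E:ode}, the surfaces converge in \(C^2\) away from the origin.
The limit does not depend on the subsequence.
Indeed, the regions enclosed at times \(t<t'\) differ in volume by at most \(\int_t^{t'}\|V\|_1\,d\tau\), and this tends to zero as \(t\nearrow T\) by \eqref{E:decay}.

The lower arc of the limit starts at the origin and satisfies \(r\sin\theta=\int_0^rH\,r'\,dr'\), with \(H\) continuous.
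So the limiting upper half is a \(C^2\) sphere, tangent to the plane \(z=0\) at the origin.
Its principal curvatures are close to one: on the lower arc by this formula, and elsewhere by the proof of Lemma \ref{L:shape}.
It is therefore strictly convex.

Finally, the Gauss--Bonnet theorem gives \(\int|A|^2\,d\mu=\int H^2\,d\mu-8\pi\) on \(\Sigma_t\).
On the two spheres forming \(\Sigma_T\) it gives \(\int|A|^2\,d\mu=\int H^2\,d\mu-16\pi\).
The integral of \(H^2\) passes to the limit, so exactly \(8\pi\) concentrates at the origin.
This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:infinite}]
Take \(\eta=\rho_0\), and consider a balanced solution starting on the path.
By Theorem \ref{T:pinch}(b), it exists for all time, consists of \(\delta\)-dumbbells, and has \(D\to0\).
Lemmas \ref{L:gap} and \ref{L:shape} show that it is embedded and converges to two tangent unit spheres.
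They also give \(\rho\|A\|_\infty\to\sqrt2\).
Hence \(\log\|A\|_\infty\sim|\log\rho|\sim\sqrt{3\cdot2^p\,t}\).
\end{proof}

\section{Appendix: Sobolev Inequalities and Compactness on Dumbbells}

The constants in this section are independent of the waist radius.

\begin{lemma}\label{L:sobolev}
Let \(u\) be a smooth symmetric function on a \(\delta\)-dumbbell.
For \(j\leq k\) and \(0<\tau\leq1\),
\begin{gather}
    \|u-\bar u\|_\infty+\|\nabla u\|_\infty\leq C[u]_2,\qquad [u]_j\leq C^{k-j}[u]_k,\label{E:A1}\\
    \|u\|_\infty\leq C\big(\tau^{-1}\|u\|_2+\tau[u]_2\big),\label{E:A2}\\
    \|u\|_2+\|u\|_4+|u(0)|\leq C\sn u .\label{E:A3}
\end{gather}
\end{lemma}

\begin{proof}
By symmetry \(u_s(0)=0\). The divergence theorem on \(\Sigma^+\) therefore gives
\[
    2\pi r\,u_s(s)=-\int_{\{s'<s\}}Lu\,d\mu=\int_{\{s'>s\}}Lu\,d\mu .
\]
By Lemma \ref{L:shape}(ii), one of these two regions has area at most \(Cr(s)^2\).
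The Cauchy--Schwarz inequality gives \(|u_s|\leq C\|Lu\|_2\).
Since \(\ell<4\), the first part of \eqref{E:A1} follows.
It implies that the positive eigenvalues of \(L\) on symmetric functions are at least \(c\), which is the second part.

Every point of \([0,\ell]\) lies in a subinterval of length \(\tau\), and the corresponding region has area at least \(c\tau^2\).
So \(|u|\leq C\tau^{-1}\|u\|_2\) somewhere in that subinterval, and \eqref{E:A2} follows from the gradient bound.

We have \(\|u\|_2\leq\sn u\) because \(|A|\geq1\).
The Michael--Simon inequality \cite{MS}, \(\|v\|_2\leq C\int(|\nabla v|+|Hv|)\,d\mu\), applied to \(v=u^2\), bounds \(\|u\|_4\).
Finally, on \(0\leq s\leq\rho\) we have \(r\simeq\rho\) and \(|A|\simeq\rho^{-1}\), so
\[
    u(0)^2\leq C\int_0^\rho\big(\rho^{-1}u^2+\rho\,u_s^2\big)\,ds\leq C\sn u^2 .\qedhere
\]
\end{proof}

We identify functions of \(s\in(0,\pi)\) with rotationally invariant functions on the unit sphere \(\Sp\), taking \(s\) to be the distance from the south pole.

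\begin{lemma}[Compactness]\label{L:compact}
Let \(u_i\) be symmetric functions on \(\delta_i\)-dumbbells, with \(\delta_i\to0\) and \(\sn{u_i}\) bounded.
Then a subsequence converges weakly in \(W^{1,2}_{\rm loc}(0,\pi)\) to a function \(u\in W^{1,2}(\Sp)\), and
\[
    \int_{\Sp}|\nabla u|^2\leq\liminf_{i\to\infty}\intP{|\nabla u_i|^2}.
\]
If the functions \(g_i\) are uniformly bounded and converge to \(g\) locally uniformly on \((0,\pi)\), then
\[
    \intP{g_iu_i^k}\longrightarrow\int_{\Sp}gu^k\qquad\text{for }k=1,2 .
\]
If moreover \(Lu_i\) is bounded in \(\sn\cdot\) and has limit \(v\), then \(Lu=v\) weakly on the whole of \(\Sp\).
\end{lemma}

\begin{proof}
By Lemma \ref{L:shape}(ii), the metrics converge to the round metric on compact subsets of \((0,\pi)\).
This gives weak convergence, strong local convergence in \(L^2\), and lower semicontinuity of the Dirichlet integral.
Points have zero capacity in dimension two.
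Hence \(u\in W^{1,2}(\Sp)\), and \(C_c^\infty(0,\pi)\) is dense among the rotationally invariant functions in \(W^{1,2}(\Sp)\).
By the \(L^4\) bound in \eqref{E:A3}, short intervals at the two ends contribute uniformly little to the integrals of \(g_iu_i^k\).
These integrals therefore converge.
Finally, the identity \(\int_{\Sp}\langle\nabla u,\nabla\psi\rangle=\int_{\Sp}v\psi\) holds for \(\psi\in C_c^\infty(0,\pi)\) by passing to the limit, and it extends across the poles by density.
\end{proof}

\end{document}
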